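\documentclass[12pt]{article}
\usepackage{amsmath}\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\def\h{{\mathbf{h}}}
\def\Diff{\mathrm{Diff}_{\h}}
\def\der{\bar{\partial}}
\def\th{\tilde{h}}
\def\U{\operatorname{U}}
\def\Uh{\bar{\U}(\h)}
\def\kk{\mathfrak{k}}
\def\ZZ{\mathbb{Z}}
\def\W{\mathrm{W}}
\def\T{\mathrm{T}}
\def\Sx{\mathrm{S}_x}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\def\ve{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Rings of $\h$-deformed differential operators\\[.2em]
and Lagrange interpolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .4cm
\begin{abstract}
\noindent Herlemont and Ogievetsky proved that a localization of the ring
$\Diff(n)$ of $\h$-deformed differential operators is a polynomial ring in $n$
variables over a localized Weyl algebra. We give a short proof which starts from
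the defining relations and uses only the Lagrange interpolation formula. The
center, the Poincar\'e--Birkhoff--Witt basis and the Ore conditions come out as
consequences.
\end{abstract}

\section{Introduction}
The ring $\Diff(n)$ is a reduction algebra, with respect to $\mathbf{gl}_n$, of
the tensor product of the Weyl algebra $\W_n$ and $\U(\mathbf{gl}_n)$. Its
presentation by generators and relations was found in \cite{KO2}. The main
theorem of \cite{HO1} says that $\Diff(n)$, with its coordinates inverted, is
isomorphic to a polynomial ring in $n$ variables over a localization of $\W_n$.
The theorem is included in the thesis \cite{H}, and it is extended in \cite{HO2}
to a family of rings depending on a potential.

\vskip .2cm
The proof in \cite{HO1} goes through the center. One derives commutation rules
for the products $\der_ix^i$ and shows, by a computation with generating
functions, that $n$ quadratic elements are central. One then inverts a matrix of
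symmetric functions in order to use these elements as generators, and compares
two presentations. The absence of zero divisors is taken from the theory of
reduction algebras \cite{KO1}, and the Ore conditions are treated separately.

\vskip .2cm
The proof below needs none of these steps. We map $\Diff(n)$ to a ring of
difference operators built from a generic monic polynomial $P$ of degree $n$, and
use $P$ twice. The Lagrange formula for $P$ \emph{is} the only defining relation
with more than two terms, so the map is a homomorphism. The roots of $P$ can be
placed at will, so the map is injective. After that the theorem is a matter of
clearing denominators.

\vskip .2cm
The formulas for the map, including the normalizing factors $\psi_i$ and
$\psi_i'$, are those obtained in \cite[Lemma 7]{HO1} as a consequence of the
theorem, and interpolation is implicit in \cite[Lemma 4]{HO1}. Our contribution
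is the direct proof that these formulas define an embedding. They have the shape
of the Gelfand--Tsetlin formulas, where the use of Lagrange interpolation is
classical, see \cite{M}. For realizations of algebras by difference operators and
their use in the Gelfand--Kirillov problem we refer to \cite{GKL,FO}. The
vanishing argument in Proposition \ref{inj} is of the kind familiar from the
theory of shifted Schur functions \cite{OO}. No result of these papers is used in
the proof.

\vskip .2cm
Section \ref{secdef} recalls the definition of $\Diff(n)$. The embedding is
constructed in Section \ref{secemb}, and the theorem is deduced in Section
\ref{secfrac}. Section \ref{seccom}, which is not needed for the theorem, collects
some consequences, among them the description of the center.

\vskip .6cm\noindent
{\bf \large Notation}

\vskip .4cm\noindent
The ground ring $\kk$ is commutative and of characteristic zero, in the sense
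that nonzero integers are not zero divisors in it. This assumption is removed in
Section \ref{seccom}.

\vskip .2cm
Let $\U(\h)=\kk[\th_1,\dots,\th_n]$ and $\th_{ij}=\th_i-\th_j$. The ring $\Uh$ is
obtained from $\U(\h)$ by inverting all $\th_{ij}+\ell$ with $i\neq j$ and
$\ell\in\ZZ$. For $m\in\ZZ^n$ and $f\in\Uh$ we write $f[m]$ for the result of the
shift $\th_i\mapsto\th_i+m_i$. The standard basis of $\ZZ^n$ is
$\ve_1,\dots,\ve_n$. We shall need the following units of $\Uh$:
$$\psi_i=\prod_{k>i}\th_{ik}\ ,\qquad \psi_i'=\prod_{k<i}\th_{ik}\ ,\qquad
\chi_i=\psi_i\psi_i'\ .$$

\section{The ring $\Diff(n)$}\label{secdef}
The $\kk$-algebra $\Diff(n)$ is generated by $\Uh$ and elements $x^i,\der_i$,
$i=1,\dots,n$. The defining relations are the weight relations
\begin{equation}\label{wt}
fx^i=x^if[\ve_i]\ ,\qquad f\der_i=\der_if[-\ve_i]\ ,\qquad f\in\Uh\ ,
\end{equation}
the two-term relations, for $i<j$,
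\begin{gather}
x^ix^j=\frac{\th_{ij}+1}{\th_{ij}}\,x^jx^i\ ,\qquad
\der_i\der_j=\frac{\th_{ij}-1}{\th_{ij}}\,\der_j\der_i\ ,\label{same}\\
x^i\der_j=\der_jx^i\ ,\qquad
x^j\der_i=\frac{\th_{ij}(\th_{ij}+2)}{(\th_{ij}+1)^2}\,\der_ix^j\ ,\label{cross}
\end{gather}
and, for every $i$,
\begin{equation}\label{long}
x^i\der_i=\sum_{j=1}^n\frac{1}{1-\th_{ij}}\,\der_jx^j-1\ .
\end{equation}

The ordered monomials
\begin{equation}\label{mon}
\der^\alpha x^\beta:=\der_1^{\alpha_1}\cdots\der_n^{\alpha_n}
(x^1)^{\beta_1}\cdots(x^n)^{\beta_n}\ ,\qquad \alpha,\beta\in\ZZ_{\geq0}^n\ ,
\end{equation}
span $\Diff(n)$ as a left $\Uh$-module. Indeed, (\ref{wt}) moves coefficients to
the left, each use of (\ref{cross}) or (\ref{long}) in a word lowers the number of
pairs in which an $x$ precedes a $\der$, and (\ref{same}) sorts the letters of
each kind. We do not assume that these monomials are independent.

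\section{Realization by difference operators}\label{secemb}
Let $\K=\Uh[a_1,\dots,a_n]$ be the commutative polynomial ring, with the shifts
acting trivially on the $a_k$. Consider the skew Laurent ring in commuting
variables $t_1,\dots,t_n$,
$$\LL=\bigoplus_{m\in\ZZ^n}\K\,t^m\ ,\qquad t^m=t_1^{m_1}\cdots t_n^{m_n}\ ,\qquad
f\,t^m=t^mf[m]\ \ \text{for}\ f\in\K\ .$$
Put
$$P(z)=z^n+\sum_{k=1}^n(-1)^{k-1}a_kz^{n-k}\ ,\qquad y_i=P(\th_i)\,t_i^{-1}\ .$$
The signs are chosen only to agree with \cite{HO1}. Since $P(\th_i)$ involves no
$\th_j$ with $j\neq i$, the elements $t_i,y_i$ commute with $t_j,y_j$ for $i\neq j$.

\begin{prop}\label{hom}{\rm There is a homomorphism $\nu\colon\Diff(n)\to\LL$
which is the identity on $\Uh$ and sends
$$x^i\mapsto\xi^i:=t_i\,\frac{1}{\psi_i'}\ ,\qquad
\der_i\mapsto\eta_i:=\frac{1}{\psi_i}\,y_i\ .$$
Its image contains $\K$.}
\end{prop}
\noindent{\it Proof.} The relations (\ref{wt}) are clear. Let $i<j$. Then
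$\psi_i'$ does not involve $\th_j$, and $\psi_j$ does not involve $\th_i$. This
gives $\xi^i\eta_j=\eta_j\xi^i$. The products $\psi_j'$ and $\psi_i$ involve
$\th_i$ and $\th_j$, respectively, through the single factor $\pm\th_{ij}$. Hence
\begin{align*}
\xi^j\xi^i&=t_it_j\,\frac{1}{\psi_i'\,\psi_j'[\ve_i]}
=\frac{\th_{ij}}{\th_{ij}+1}\,\xi^i\xi^j\ ,\\
\eta_j\eta_i&=\frac{1}{\psi_i[\ve_j]\,\psi_j}\,y_iy_j
=\frac{\th_{ij}}{\th_{ij}-1}\,\eta_i\eta_j\ ,\\
\xi^j\eta_i&=\frac{1}{\psi_i[-\ve_j]}\,y_it_j\,\frac{1}{\psi_j'[-\ve_i]}
=\frac{\th_{ij}}{\th_{ij}+1}\,\eta_i\xi^j\,\frac{\th_{ij}}{\th_{ij}-1}
=\frac{\th_{ij}(\th_{ij}+2)}{(\th_{ij}+1)^2}\,\eta_i\xi^j\ .
\end{align*}
Thus (\ref{same}) and (\ref{cross}) hold. Next, for every $i$,
$$\eta_i\xi^i=\frac{P(\th_i)}{\chi_i}\ ,\qquad
\xi^i\eta_i=t_i\,\frac{P(\th_i)}{\chi_i}\,t_i^{-1}
=\frac{P(\th_i-1)}{\chi_i[-\ve_i]}\ .$$
The nodes $\th_1,\dots,\th_n$ have invertible differences, so the Lagrange formula
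applies to the monic polynomial $P$ over the commutative ring $\K$. It reads
\begin{equation}\label{lag}
P(z)=\prod_k(z-\th_k)+\sum_j\eta_j\xi^j\prod_{k\neq j}(z-\th_k)\ .
\end{equation}
Put $z=\th_i-1$ and divide by $\chi_i[-\ve_i]=\prod_{k\neq i}(\th_{ik}-1)$. The
result is
$$\xi^i\eta_i=-1+\sum_j\frac{1}{1-\th_{ij}}\,\eta_j\xi^j\ ,$$
which is (\ref{long}). So $\nu$ exists. By (\ref{lag}), the coefficients of $P$
lie in its image. \hfill$\square$

\begin{prop}\label{inj}{\rm The images of the monomials (\ref{mon}) are linearly
independent over $\Uh$. In particular, $\nu$ is injective.}
\end{prop}
\noindent{\it Proof.} Up to a unit of $\Uh$ on the left, $\nu(\der^\alpha x^\beta)$
equals
$$y^\alpha t^\beta=P_\alpha\,t^{\beta-\alpha}\ ,\qquad\text{where}\quad
P_\alpha:=\prod_{i=1}^n\ \prod_{0\leq r<\alpha_i}P(\th_i+r)\in\K\ .$$
It therefore suffices to show that the $P_\alpha$ are independent over $\Uh$.
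Suppose that $\sum f_\alpha P_\alpha=0$ is a nontrivial relation. Among the indices
with a nonzero coefficient choose $\gamma$ with the least sum
$\gamma_1+\dots+\gamma_n$. In this identity of polynomials, give $a_1,\dots,a_n$
the values in $\Uh$ for which
$$P(z)=\prod_j(z-\th_j-\gamma_j)\ .$$
Then $P(\th_i+r)$ becomes $r-\gamma_i$ times a unit. Any other $\alpha$ with
$f_\alpha\neq0$ has $\alpha_i>\gamma_i$ for some $i$, so $P_\alpha$ contains the
factor $P(\th_i+\gamma_i)$ and vanishes. What remains is
$\gamma_1!\cdots\gamma_n!\,f_\gamma=0$, a contradiction. \hfill$\square$

\section{The two rings of fractions}\label{secfrac}
The Weyl algebra $\W_n$ is generated by commuting $X^1,\dots,X^n$ and commuting
$D_1,\dots,D_n$, with $D_iX^j-X^jD_i=\delta_i^j$. Let $\T\subset\W_n$ be the
multiplicative set generated by the $X^j$ and by the elements
$X^jD_j-X^kD_k+\ell$ with $j<k$, $\ell\in\ZZ$. Let $\Sx\subset\Diff(n)$ be the
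multiplicative set generated by the $x^j$.

\vskip .2cm
Recall how a ring of fractions is recognized. Let $A\subset B$ be rings and
$S\subset A$ a multiplicative set of units of $B$. Assume that
\begin{equation}\label{frac}
\text{for each $b\in B$ there is $s\in S$ with $sb\in A$ and $bs\in A$.}
\end{equation}
Then $B$ is, by definition, the left and right ring of fractions of $A$ with
respect to $S$. The two Ore conditions are the cases $b=rs_0^{-1}$ and
$b=s_0^{-1}r$ of (\ref{frac}), where $r\in A$ and $s_0\in S$.

\begin{theo}\label{main}{\rm (\cite[Theorem 6]{HO1}) The sets $\Sx$ and $\T$
contain no zero divisors and satisfy the left and right Ore conditions, and
$$\Sx^{-1}\Diff(n)\simeq\kk[a_1,\dots,a_n]\otimes\T^{-1}\W_n\ .$$}
\end{theo}
\noindent{\it Proof.} We show that both sides are $\LL$. Write
$\tau=t_1\cdots t_n$.

\vskip .2cm
By Proposition \ref{inj}, $\nu$ identifies $\Diff(n)$ with a subring of $\LL$. This
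subring contains $\K$ and $t_i=\xi^i\psi_i'$, hence all $\K t^m$ with
$m\in\ZZ_{\geq0}^n$. The $\xi^i$ are units of $\LL$, and $(\xi^1\cdots\xi^n)^N$ is
$\tau^N$ times a unit of $\Uh$. So (\ref{frac}) holds with $s=(x^1\cdots x^n)^N$
for large $N$, and $\Sx^{-1}\Diff(n)=\LL$.

\vskip .2cm
We have $\LL=\kk[a_1,\dots,a_n]\otimes\LL_0$, where $\LL_0=\bigoplus_m\Uh\,t^m$. It
remains to recall the standard identification of $\LL_0$ with $\T^{-1}\W_n$. The
assignment $X^i\mapsto t_i$, $D_i\mapsto\th_it_i^{-1}$ defines a homomorphism
$\W_n\to\LL_0$ with $D_iX^i\mapsto\th_i$ and $X^iD_i\mapsto\th_i-1$. It is
injective, because it sends $D^\alpha X^\beta$ to $t^{\beta-\alpha}$ times a
polynomial with the leading term $\th_1^{\alpha_1}\cdots\th_n^{\alpha_n}$. Its
image contains all $\U(\h)t^m$ with $m\in\ZZ_{\geq0}^n$, and the generators of $\T$
go to the units $t_j$ and $\th_{jk}+\ell$. Given
$b=\sum f_mt^m=\sum t^mf_m[m]$ in $\LL_0$, let $q$ be a product of elements
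$\th_{jk}+\ell$, $j<k$, which clears the denominators of all $f_m$ and $f_m[m]$.
Since $q$ commutes with $\tau$, (\ref{frac}) holds with $s=q\tau^N$ for large $N$.
\hfill$\square$

\vskip .2cm
Explicitly, let $\HH_i=D_iX^i$, and let $\Psi_i,\Psi_i'$ be the results of
substituting $\HH_k$ for $\th_k$ in $\psi_i,\psi_i'$. The isomorphism is
$$\th_i\mapsto\HH_i\ ,\qquad x^i\mapsto X^i\,\frac{1}{\Psi_i'}\ ,\qquad
\der_i\mapsto\frac{P(\HH_i)}{\Psi_i}\,(X^i)^{-1}\ .$$
This is the map $\mu^{-1}$ of \cite[Lemma 7]{HO1}.

\section{Comments}\label{seccom}

\paragraph{1.} The other main result of \cite{HO1}, the description of the center,
now follows. Let $e_k$ be the elementary symmetric polynomials in
$\th_1,\dots,\th_n$ and
$$c_k=\sum_j\frac{\partial e_k}{\partial\th_j}\,\der_jx^j-e_k\ ,\qquad k=1,\dots,n\ .$$

\begin{prop}{\rm The center of $\Diff(n)$ is the polynomial ring
$\kk[c_1,\dots,c_n]$.}
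\end{prop}
\noindent{\it Proof.} The coefficient of $z^{n-k}$ in (\ref{lag}) gives
$\nu(c_k)=a_k$. So the $c_k$ are central and algebraically independent.

Conversely, let $b=\sum f_mt^m$ be the image of a central element. Since
$[\th_i,b]=\sum m_if_mt^m$ vanishes for all $i$, we have $b\in\K$. Since $b$
commutes with the $t_i$, each of its coefficients $f\in\Uh$ is invariant under all
shifts. Write $f=p/q$, where $p\in\U(\h)$ and $q$ is a product of elements
$\th_{ij}+\ell$. Choose $\lambda\in\mathbb{Q}^n$ with $\lambda_i-\lambda_j\notin\ZZ$
for $i\neq j$. On the grid $\lambda+\ZZ^n$ the function $f$ takes a single value
$v\in\mathbb{Q}\otimes\kk$, so $p=vq$. One of the coefficients of $q$ is $\pm1$,
whence $f=v\in\kk$. \hfill$\square$

\paragraph{2.} By Proposition \ref{inj}, the monomials (\ref{mon}) form a basis of
$\Diff(n)$ over $\Uh$. If $\kk$ is a domain, then so is the skew Laurent ring $\LL$,
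and therefore so is $\Diff(n)$. These facts were known from the theory of
reduction algebras, see \cite{KO1,HO2}.

\paragraph{3.} The embedding also describes $\Diff(n)$ before localization. Its
image is generated over $\K$ by the $t_i$ and $y_i$, which satisfy
$y_it_i=P(\th_i)$ and $t_iy_i=P(\th_i-1)$. These relations, together with the
weight relations and the commutativity for distinct indices, reduce any word to a
$\K$-multiple of
\begin{equation}\label{gwa}
y^{m^-}t^{m^+}=P_{m^-}\,t^m\ ,\qquad m\in\ZZ^n\ ,\quad m_i^\pm=\max(\pm m_i,0)\ .
\end{equation}
The elements (\ref{gwa}) are independent over $\K$, because $P_{m^-}$ is, up to
sign, monic in $a_n$. Thus $\Diff(n)$ is a generalized Weyl algebra over $\K$ in
the sense of \cite{B}. Descriptions of this kind were given in \cite{MPT} for
Mickelsson step algebras and in \cite{HW} for the analogue of $\Diff(2)$ attached
to $\mathfrak{sp}(4)$.

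\paragraph{4.} Theorem \ref{main} holds over any commutative ring $\kk$. The
characteristic entered its proof only through the injectivity of $\nu$. By the
previous comment, for $\kk=\ZZ$ the ring $\Diff(n)$ is a free left $\K$-module with
a basis which $\nu$ sends to (\ref{gwa}). This statement is preserved by tensoring
with an arbitrary $\kk$, and the elements (\ref{gwa}) stay independent, so $\nu$ is
always injective.

\paragraph{5.} The symmetric group acts on $\LL$ by permuting the $\th_i$ and the
$t_i$ and fixing the $a_k$. It then permutes the $y_i$, so it preserves the image
of $\nu$. This is the action on $\Diff(n)$ found in \cite[Section 5]{HO1}.

\end{document}
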